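\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The Vanishing Viscosity Limit for Oseen Flow\\ past Three-Dimensional Obstacles}
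\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-8ex}

\begin{quote}
\small Oseen (1927) proposed a theory of fluid resistance in which the viscosity is sent to zero in his linearised equations for steady flow past an obstacle. The predicted limit slips along the front of the obstacle, adheres to its rear, and has a wake and a non-zero drag. The limit has been computed for particular shapes, while the convergence theorems known to us need a boundary that is everywhere transversal, or everywhere tangent, to the stream. No bounded obstacle in a uniform stream has either property. In this paper we justify Oseen's limit in three dimensions for all smooth convex obstacles, for all real-analytic obstacles, and for almost every orientation of an arbitrary smooth obstacle. Firstly, we formulate an inviscid problem in which the wall stress has a square-integrable density with respect to projected area on the front, and show that it has exactly one solution. Secondly, we prove that the velocity and pressure converge to this solution strongly in $\Lloc$, and identify the limits of the wall stress and the dissipation. Finally, we show that the drag converges, and that its limit lies strictly between zero and twice the area of the shadow of the obstacle. The proofs use no boundary layer expansion at the points where the stream grazes the boundary.
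\end{quote}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the behaviour, as the viscosity $\nu>0$ tends to zero, of steady Oseen flow past an obstacle. The obstacle $K\subset\R^3$ is the closure of a non-empty bounded open set with $C^\infty$ boundary $\Gamma$, and $\Omega:=\R^3\setminus K$ is connected. In units in which the density is one and the stream velocity is $e_1=(1,0,0)$, the {\em exterior Oseen problem} is to find a velocity $U^\nu$ and a pressure $p^\nu$ with
\begin{equation}\label{eq:oseen}
\partial_1U^\nu-\nu\Delta U^\nu+\nabla p^\nu=0,\quad \dive U^\nu=0\quad\mbox{in }\Omega,\qquad U^\nu=0\quad\mbox{on }\Gamma,
\end{equation}
and with $U^\nu\to e_1$, $p^\nu\to0$ at infinity. This problem is well-posed for each $\nu>0$ (see \S\ref{sec:pot}). Let $n=(n_1,n_2,n_3)$ be the unit normal on $\Gamma$ pointing into $\Omega$. The {\em wall stress}, which is tangential, the {\em force} on the obstacle, and the {\em drag} are
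\[
\tau^\nu:=\nu\,\partial_nU^\nu,\qquad F^\nu:=\int_\Gamma(\tau^\nu-p^\nu n)\,\rd s,\qquad D^\nu:=F^\nu\cdot e_1 .
\]
The stream divides $\Gamma$ into the {\em front}, the {\em grazing set}, and the {\em rear},
\[
\Gamma_-:=\{n_1<0\},\qquad\Gamma_0:=\{n_1=0\},\qquad\Gamma_+:=\{n_1>0\}.
\]
Writing $x=(x_1,x')$ and $\pi(x):=x'$, we call $S:=\pi(K)$ the {\em shadow}, $\cC:=\pi(\Gamma_0)$ the {\em apparent contour}, and $\cW:=K+[0,\infty)e_1$ the {\em wake}.

Oseen \cite{Oseen} put forward the limit $\nu\to0$ in \eqref{eq:oseen} as an answer to d'Alembert's paradox; see also Zeilon's appendix to \cite{Oseen}, and Burgers \cite{Burgers}. According to this theory the limit is a potential flow outside $\cW$ and is rotational inside it. Only its normal component vanishes on $\Gamma_-$, but the whole velocity vanishes on $\Gamma_+$. The limit was worked out for the sphere by Stewartson \cite{Stewartson} and for a flat plate by Tamada and Miyagi \cite{TM}, and the limiting drag of the sphere has been studied by continuing the low Reynolds number series \cite{VanDyke,HL}. To the best of our knowledge, it has not been proved for any general class of three-dimensional obstacles either that the limit exists or that an inviscid problem determines it.

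Convergence theorems are available in other geometries. These include channels and other uniformly non-characteristic boundaries \cite{TW96,LS,TW02}, and linearisation about an Euler flow that is tangent to the boundary \cite{GKM}. For a bounded obstacle, however, $\Gamma_-$, $\Gamma_0$ and $\Gamma_+$ are all non-empty. This change of type is well understood for scalar equations \cite{Bardos}, but is delicate already for symmetric first order systems \cite{Rauch}. In \eqref{eq:oseen} there is also the pressure, which couples the front to the rear non-locally. One has to exclude the possibility that force or energy concentrates on $\Gamma_0$, where the boundary layer thickens and a free shear layer leaves the obstacle.

Our aim is to solve this problem. We work under a mild finiteness condition on the geometry, Assumption \ref{ass:geom}. It holds if $K$ is a finite disjoint union of smooth convex bodies, if $\Gamma$ is real-analytic, and for almost every orientation of any smooth $K$ (Proposition \ref{prop:geom}). In particular, one part of the obstacle may lie in the wake of another. We prove that:
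\begin{enumerate}
\item[(i)] the inviscid problem of Definition \ref{def:limit}, which encodes Oseen's boundary conditions (Lemma \ref{lem:bv}), has exactly one solution $(U,p)$ (Corollary \ref{cor:unique} and Theorem \ref{thm:main});
\item[(ii)] $U^\nu\to U$ and $p^\nu\to p$ in $L^2$ on every bounded subset of $\Omega$ (Theorem \ref{thm:main});
\item[(iii)] the wall stress converges to $|n_1|U$ on $\Gamma_-$ and to zero elsewhere, and on bounded sets the dissipation concentrates on $\Gamma_-$, with density $\frac12|n_1||U|^2$ (Theorem \ref{thm:main});
\item[(iv)] the force converges and $0<\lim_{\nu\to0}D^\nu<2|S|$, the limit being given by an explicit integral of the pressure on the rear (Corollary \ref{cor:drag}).
\end{enumerate}
These are results about the linear system \eqref{eq:oseen}; we make no claim about the Navier--Stokes equations.

The proofs treat the flow as the potential of a force supported on the obstacle, and are organised around the Radon measure
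\begin{equation}\label{eq:sigma}
\rd\sigma:=m\,\rd s,\qquad m:=\max(-n_1,0),
\end{equation}
which is projected area on the front. We show that every limit of the wall stress has a density in $L^2(\Gamma,\sigma)$. A trace inequality for $\sigma$ converts this into a weighted bound on $\nabla p$, which improves as $m$ degenerates. The improvement is just enough to prove an energy identity with no contribution from $\Gamma_0$, and uniqueness and strong convergence follow from that identity. Several of the tools come from elsewhere. The thin solenoidal test fields are variants of Kato's corrector \cite{Kato}, and limits of the wall stress as distributions are studied by Quan and Eyink \cite{QE}. The energy defect distribution is that of Duchon and Robert \cite{DR}, localised near the boundary as in \cite{DN}. The bound on the drag is in the spirit of the variational principles of \cite{FP}.

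The paper is arranged as follows. In \S\ref{sec:limit} we formulate the limit problem and study its pressure and boundary values, and in \S\ref{sec:energy} we prove the energy identity. In \S\ref{sec:conv} we obtain bounds uniform in $\nu$ and pass to the limit. The appendix states the classical results that we use and verifies the geometric assumption.

{\bf Notations.} A {\em line} always means a line parallel to $e_1$, labelled by $x'\in\R^2$, and a {\em segment} is a component of the intersection of a line with $\Omega$. We set $\delta:=\dist(\cdot,K)$, $\Omega_r:=\{0<\delta<r\}$, and $d(x'):=\dist(x',\cC)$. We fix $r_0\in(0,1]$ so small that $(y,t)\mapsto y+tn(y)$ is a diffeomorphism from $\Gamma\times[0,r_0]$ to $\overline{\Omega_{r_0}}$. Functions on $\Gamma$ are extended to $\Omega_{r_0}$ to be constant along normals, so that $n=\nabla\delta$ and $n_1=\partial_1\delta$ there. Velocities $U$, $U^\nu$ and pressures are extended by zero to $K$. Lebesgue measure is denoted by $|\cdot|$ and surface measure by $\rd s$. Constants $C$ are independent of $\nu$ and $r$.

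\section{The limit problem}\label{sec:limit}

In this section we state the inviscid problem and derive those of its properties that hold for every smooth obstacle. We allow any stream speed $c\in\R$, so that the difference of two solutions is again a solution.

\begin{definition}\label{def:limit}
A {\em solution of the limit problem with stream speed $c$} consists of $U\in\Lloc(\R^3)^3$ and $p\in\Lloc(\R^3)$, both zero on $K$, and a tangential field $a\in L^2(\Gamma,\sigma)^3$, such that $\dive U=0$ in $\R^3$,
\begin{equation}\label{eq:weak}
\int_\Omega\big(U\cdot\partial_1\Phi+p\dive\Phi\big)\,\rd x=\int_\Gamma a\cdot\Phi\,\rd\sigma
\end{equation}
for all $\Phi\in C_0^\infty(\R^3)^3$ with $\Phi\cdot n=0$ on $\Gamma$, $p(x)\to0$ as $|x|\to\infty$, and $U\to ce_1$ as $x_1\to-\infty$ on almost every line.
\end{definition}

The conditions at infinity are meaningful because \eqref{eq:weak} gives
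\begin{equation}\label{eq:euler}
\partial_1U+\nabla p=0\quad\mbox{in }\Omega .
\end{equation}
Hence $p$ is harmonic in $\Omega$, and $U$ has a representative that is smooth along each segment of almost every line. We always use this representative. Throughout \S\ref{sec:limit} and \S\ref{sec:energy}, $(U,p,a)$ denotes a solution of the limit problem.

\subsection{A trace inequality and the pressure}

Taking $\Phi=\nabla\psi$ in \eqref{eq:weak}, and using $\dive U=0$, we obtain
\begin{equation}\label{eq:neumann}
\int_\Omega p\,\Delta\psi\,\rd x=\int_\Gamma a\cdot\nabla\psi\,\rd\sigma
\end{equation}
for all $\psi\in C^\infty(\overline\Omega)$ with bounded support and $\partial_n\psi=0$. The choice $\psi=1$ on a large ball shows that $p$ has no monopole term, so
\begin{equation}\label{eq:decay}
p=O(|x|^{-2}),\qquad\nabla p=O(|x|^{-3}),\qquad|x|\to\infty.
\end{equation}
By truncation, \eqref{eq:neumann} then holds also if $\psi$, instead of having bounded support, is harmonic near infinity and tends to zero there.

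For $G\in L^2(\Omega)^3$ with compact support in $\Omega_{r_0}$, let $\psi_G$ be the solution of $\Delta\psi=\dive G$ in $\Omega$, $\partial_n\psi=0$ on $\Gamma$, that vanishes at infinity. It is smooth near $\Gamma$, and $\|\nabla\psi_G\|_{L^2(\Omega)}\le\|G\|_{L^2(\Omega)}$. Define the weight
\[
\omega:=\frac{\delta}{\delta+m}\quad\mbox{on }\Omega_{r_0},
\]
and note that $\delta/2\le\omega\le1$, with $\omega=1$ wherever $n_1\ge0$.

\begin{lemma}\label{lem:trace}
For all such $G$,
\[
\int_\Gamma|\nabla\psi_G|^2\,\rd\sigma\le C\int_{\Omega_{r_0}}\omega^{-1}|G|^2\,\rd x .
\]
\end{lemma}
\begin{proof}
Let $\varphi$ be a smooth tangential field, and let $q$ be the decaying harmonic function in $\Omega$ with $\partial_nq=\dive_\Gamma\varphi$. Then
\[
\int_\Gamma\varphi\cdot\nabla\psi_G\,\rd s=-\int_\Gamma\psi_G\,\partial_nq\,\rd s=\int_\Omega\nabla\psi_G\cdot\nabla q\,\rd x=\int_\Omega G\cdot\nabla q\,\rd x.
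\]
Since $\nabla\psi_G$ is tangential on $\Gamma$, the estimate \eqref{eq:area} of the appendix gives, by duality,
\begin{equation}\label{eq:unweighted}
\int_\Gamma|\nabla\psi_G|^2\,\rd s\le C\int_{\Omega_{r_0}}\delta^{-1}|G|^2\,\rd x.
\end{equation}

We now localise. As $m$ is Lipschitz, we can cover $\Gamma_-$ by balls $B_j$, with centres $y_j\in\Gamma_-$ and radii $c_0m_j$, where $m_j:=m(y_j)$ and $c_0>0$ is small and fixed, in such a way that the sets $Q_j:=2B_j\cap\Omega$ lie in $\Omega_{r_0}$ and have bounded overlap, and $m_j/2\le m\le2m_j$ on $Q_j$. Let $\psi:=\psi_G$, and let $\psi_j$ be the solution corresponding to $\one_{Q_j}G$. By \eqref{eq:unweighted},
\[
\int_{\Gamma\cap B_j}|\nabla\psi_j|^2\,\rd\sigma\le C\int_{Q_j}\frac m\delta|G|^2\,\rd x .
\]
The function $\psi-\psi_j$ is harmonic in $Q_j$, with zero normal derivative on $\Gamma$. So, by \eqref{eq:local},
\[
\int_{\Gamma\cap B_j}|\nabla(\psi-\psi_j)|^2\,\rd\sigma\le C\int_{Q_j}|\nabla(\psi-\psi_j)|^2\,\rd x\le C\int_{Q_j}\big(|\nabla\psi|^2+|G|^2\big)\,\rd x,
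\]
where we have used $\sigma(B_j)\le Cm_j^3$. Summing over $j$ gives the result, since $\omega^{-1}=1+m/\delta$.
\end{proof}

\begin{corollary}\label{cor:pressure}
The pressure satisfies
\[
\int_{\Omega_{r_0}}\omega|\nabla p|^2\,\rd x\le C\int_\Gamma|a|^2\,\rd\sigma .
\]
\end{corollary}
\begin{proof}
For $G\in C_0^\infty(\Omega_{r_0})^3$, \eqref{eq:neumann} gives $-\int_\Omega G\cdot\nabla p\,\rd x=\int_\Gamma a\cdot\nabla\psi_G\,\rd\sigma$. Apply Lemma \ref{lem:trace} and duality.
\end{proof}

This estimate controls the work done by the pressure in a thin layer. For $0<r\le r_0/2$ put
\[
\varepsilon(r):=\Big(\int_{\Omega_{2r}}\omega|\nabla p|^2\,\rd x\Big)^{1/2},\qquad I(r):=\frac1r\int_{\Omega_r}m|U|^2\,\rd x,
\]
so that $\varepsilon(r)\to0$ as $r\to0$.

\begin{lemma}\label{lem:work}
Let $\theta$ be Lipschitz, with $|\theta|+r|\nabla\theta|\le1$ and $\theta=0$ where $\delta\ge r$. Then
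\[
\Big|\int_\Omega p\,U\cdot\nabla\theta\,\rd x\Big|\le C\varepsilon(r)\Big(I(r)+\|U\|_{L^2(\Omega_r)}^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Set $p_r(x):=p(x+rn(x))$ on $\overline{\Omega_r}$. The product $\theta p_r$ extends to a compactly supported Lipschitz function on $\R^3$, so $\int_\Omega U\cdot\nabla(\theta p_r)\,\rd x=0$. Hence
\begin{equation}\label{eq:highpass}
\Big|\int_\Omega p\,U\cdot\nabla\theta\,\rd x\Big|\le\int_{\Omega_r}|U|\,H\,\rd x,\qquad H:=\frac{|p-p_r|}r+|\nabla p_r| .
\end{equation}
On each normal, parametrised by $t=\delta$, Hardy's inequality gives $\int_0^r|p-p_r|^2\,\rd t\le4\int_0^{2r}t^2|\nabla p|^2\,\rd t$. Also $|\nabla p_r(x)|\le C|\nabla p(x+rn)|$. Thus $\int_0^rH^2\,\rd t\le Cr^{-2}\int_0^{2r}t^2|\nabla p|^2\,\rd t$. Since $m$ is constant on the normal, and $t^2/(r(m+r))\le4t/(m+t)$ for $0<t\le2r$, it follows that
\[
\int_{\Omega_r}\frac r{m+r}\,H^2\,\rd x\le C\varepsilon(r)^2 .
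\]
Now apply the Cauchy--Schwarz inequality in \eqref{eq:highpass}.
\end{proof}

\subsection{The density as a slip velocity}

We next show that Definition \ref{def:limit} contains Oseen's boundary conditions, with $a$ the velocity of slip on the front.

\begin{lemma}\label{lem:bv}
At almost every point of $\Gamma_-\cup\Gamma_+$, $U$ has a limit along the segment that ends there. The limit equals $a$ on $\Gamma_-$ and $0$ on $\Gamma_+$. Moreover, near each point of $\Gamma_-\cup\Gamma_+$, $|U|$ is bounded by a square-integrable function of $x'$.
\end{lemma}
\begin{proof}
Near a point of $\Gamma_-$ the set $\Omega$ is given by $x_1<\gamma(x')$, with $\gamma$ smooth. Consider a small cylinder $Q=\{x:x'\in B,\ b<x_1<\gamma(x')\}$, where $B$ is a disc and $b<\inf_B\gamma$. The function $\int_b^{x_1}p(t,x')\,\rd t$ has Laplacian $\partial_1p(b,x')$. Subtracting a smooth function of $x'$, we obtain a harmonic function $\phi$ on $Q$ with $\partial_1\phi=p$. By Hardy's inequality along lines, interior estimates for harmonic functions, and Corollary \ref{cor:pressure},
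\[
\int_Q\delta|\nabla^2\phi|^2\,\rd x\le C+C\int_Q\delta^3|\nabla^2p|^2\,\rd x\le C+C\int_{\Omega_{r_0}}\delta|\nabla p|^2\,\rd x<\infty .
\]
By Theorem \ref{thm:dahlberg}, $\nabla\phi$, and so also $p$, has non-tangential limits almost everywhere and a square-integrable non-tangential maximal function. By \eqref{eq:euler}, $U+\nabla\phi$ depends only on $x'$, and it is square-integrable. This gives the limit, which we denote by $U_\Gamma$, and the bound. The argument at a point of $\Gamma_+$ is the same.

Now take test functions supported near such a point. Integrate by parts in the region bounded by a translate of $\Gamma$, moved a small distance into $\Omega$ parallel to $e_1$, and let this distance tend to zero. From $\dive U=0$ in $\R^3$ we obtain $U_\Gamma\cdot n=0$. From \eqref{eq:weak} we obtain $-\int n_1U_\Gamma\cdot\Phi\,\rd s=\int ma\cdot\Phi\,\rd s$ whenever $\Phi\cdot n=0$. Thus $-n_1U_\Gamma=ma$, as claimed.
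\end{proof}

\section{The energy identity and uniqueness}\label{sec:energy}

Lemma \ref{lem:bv} says nothing about the grazing set. In this section we show that no energy enters or leaves the fluid through it, under the following assumption.

\begin{assumption}\label{ass:geom}
There is a constant $C$ such that:
\begin{enumerate}
\item[(a)] $\int_\R\one_{\Omega_r}|n_1|\,\rd x_1\le Cr$ on every line, for $0<r\le r_0$;
\item[(b)] $|\{x'\in B:d(x')<r\}|\le CrR$ for every disc $B$ of radius $R$ and every $0<r\le R$.
\end{enumerate}
\end{assumption}

Part (a) holds if, near $\Gamma$, the distance $\delta$ has a bounded number of intervals of monotonicity on each line. Part (b) holds if $\cC$ is covered by finitely many rotated Lipschitz graphs. The following result is proved in \S\ref{sec:geom}.

\begin{proposition}\label{prop:geom}
Assumption \ref{ass:geom} holds if $K$ is a finite disjoint union of smooth convex bodies, or if $\Gamma$ is real-analytic. For every smooth $K$ it holds for almost every direction of the stream.
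\end{proposition}

\subsection{Estimates along lines}

By Sard's theorem $|\cC|=0$. If $x'\notin\cC$, the line meets $\Gamma$ transversally at finitely many points, and each of its segments begins either at $x_1=-\infty$ or on $\Gamma_+$. We know $U$ at these starting points, and would like to integrate \eqref{eq:euler} from them. Our bound on $\nabla p$ is too weak for this on the final approach to the front, and we remove that region. With $r_j:=2^{-j}r_0$, set
\[
\cB:=\{x\in\Omega_{r_1}:n_1(x)<0,\ \delta(x)<d(x')\},\qquad\cG:=\Omega\setminus\cB,\qquad P(x'):=\int_\R\one_\cG|\nabla p|\,\rd x_1 .
\]

\begin{lemma}\label{lem:max}
If Assumption \ref{ass:geom} holds, then $P\in L^2(\R^2)$ and, on almost every line,
\begin{equation}\label{eq:max}
|U(x)-ce_1|\le P(x')+|c|\one_S(x'),\qquad x\in\cG .
\end{equation}
\end{lemma}
\begin{proof}
If $x\in\Omega_{r_0}$ and $n_1(x)=0$, then the point of $\Gamma$ nearest to $x$ lies in $\Gamma_0$, so that $d(x')\le\delta(x)$. It follows that, as we move downstream from a point of $\cB$, the distance $\delta$ decreases and $n_1$ cannot vanish, so we remain in $\cB$ until we reach $K$. Therefore the part of a segment upstream of a point of $\cG$ lies in $\cG$. Integrating \eqref{eq:euler} over this part, and using Lemma \ref{lem:bv}, gives \eqref{eq:max}.

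The contribution to $P$ of the set $\{\delta\ge r_1\}$ is in $L^2$ by \eqref{eq:decay}. So is that of $\Omega_{r_1}\cap\{n_1\ge0\}$, by Corollary \ref{cor:pressure}, since $\omega=1$ there. Let $\widetilde P$ be the contribution of the remaining points, which satisfy $d(x')\le\delta<r_1$. For $j\ge1$ define
\[
L_j:=\{r_{j+1}\le\delta<r_j\},\qquad P_j:=\int_\R\one_{L_j}|\nabla p|\,\rd x_1,\qquad\varepsilon_j^2:=\int_{L_j^*}\omega|\nabla p|^2\,\rd x,
\]
where $L_j^*:=\{r_{j+2}<\delta<r_{j-1}\}$. Then $\sum_j\varepsilon_j^2<\infty$. Part (a) of the assumption gives $\int\one_{L_j}\omega^{-1}\,\rd x_1\le C$ on each line. On the ball of radius $r_{j+2}$ about a point of $L_j$, the weight $\omega$ varies by a bounded factor and $|\nabla p|^2$ is subharmonic. Hence, by the Cauchy--Schwarz and mean value inequalities,
\[
P_j(x')^2\le C\int_\R\one_{L_j}\omega|\nabla p|^2\,\rd x_1\le\frac C{r_j^2}\int_{L_j^*\cap\{|y'-x'|<r_j\}}\omega|\nabla p|^2\,\rd y .
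\]
Integrate over $A_k:=\{r_{k+1}\le d<r_k\}$, where $k\ge j$. By Fubini's theorem and part (b),
\[
\|P_j\|_{L^2(A_k)}\le C\,2^{-(k-j)/2}\varepsilon_j .
\]
On $A_k$ we have $\widetilde P\le\sum_{j\le k}P_j$, and $\widetilde P=0$ almost everywhere outside $\bigcup_{k\ge1}A_k$. Young's inequality for sequences now gives $\|\widetilde P\|_{L^2}^2\le C\sum_j\varepsilon_j^2$.
\end{proof}

\subsection{The flux of energy through the boundary}

For compactly supported Lipschitz functions $\theta$ on $\R^3$ define
\begin{equation}\label{eq:mu}
\mu(\theta):=\int_\Omega\Big(\tfrac12|U|^2\partial_1\theta+p\,U\cdot\nabla\theta\Big)\,\rd x .
\end{equation}
This distribution measures the energy lost by the flow.

\begin{proposition}\label{prop:flux}
If Assumption \ref{ass:geom} holds, then $\mu(\theta)=\frac12\int_\Gamma\theta|a|^2\,\rd\sigma$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:Iplus}
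I_+(r):=\frac1r\int_{\Omega_r}\max(n_1,0)\,|U|^2\,\rd x\to0\quad\mbox{as }r\to0 .
\end{equation}
The integrand vanishes on $\cB$. By \eqref{eq:max} and Assumption \ref{ass:geom}(a), its integral along a line, divided by $r$, is at most $C(P+|c|)^2$, and only a bounded set of $x'$ contributes. For $x'\notin\cC$, the part of the line where $0<\delta<r$ and $n_1>0$ shrinks, as $r\to0$, to the points of $\Gamma_+$ on the line. On almost every line $U$ tends to zero at these points, by Lemma \ref{lem:bv}. So \eqref{eq:Iplus} follows by dominated convergence.

If $\theta$ has compact support in $\Omega$ then, by \eqref{eq:euler}, $\mu(\theta)=\int_\Omega U\cdot\nabla(\theta p)\,\rd x=0$. For general $\theta$, apply this to $\theta\min(1,(\delta-t)_+/r)$ and let $t\to0$. We find that $\mu(\theta)=\mu(\theta\eta_r)$, where $\eta_r:=(1-\delta/r)_+$. In $\Omega_r$ we have $\partial_1\eta_r=-n_1/r$. Thus, by \eqref{eq:Iplus} and Lemma \ref{lem:work},
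\begin{equation}\label{eq:absorb}
\mu(\theta)=\frac1{2r}\int_{\Omega_r}\theta\,m|U|^2\,\rd x+o(1)\big(1+I(r)\big)^{1/2}\quad\mbox{as }r\to0 .
\end{equation}
If $\theta=1$ near $K$, the first term on the right is $I(r)/2$. Hence $I(r)$ stays bounded as $r\to0$, and the error in \eqref{eq:absorb} tends to zero for every $\theta$. It follows that $\mu$ is a finite positive measure, supported in $\overline{\Gamma_-}\subset\Gamma_-\cup\Gamma_0$.

Near a point of $\Gamma_-$, the measure $r^{-1}m\one_{\Omega_r}\rd x_1$ has mass one on each line, and $\rd\sigma=\rd x'$. So \eqref{eq:absorb}, Lemma \ref{lem:bv} and dominated convergence show that $\mu=\frac12|a|^2\sigma$ on $\Gamma_-$.

It remains to see that $\mu(\Gamma_0)=0$. The function
\[
\theta_r:=(1-d(x')/r)_+\,\min\big(1,(2-\delta/r)_+\big)
\]
is non-negative and equals one on $\Gamma_0$. Its derivative $\partial_1\theta_r$ is bounded by $|n_1|/r$ and vanishes outside $\{d<r\le\delta\le2r\}$, which is contained in $\cG$. By \eqref{eq:max}, Assumption \ref{ass:geom}(a) and Lemma \ref{lem:work},
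\[
\mu(\Gamma_0)\le\mu(\theta_r)\le C\int_{\{d<r\}}(P+|c|)^2\,\rd x'+C\varepsilon(2r),
\]
and this tends to zero with $r$.
\end{proof}

By \eqref{eq:decay} and \eqref{eq:max}, the {\em wake profile}
\[
v(x'):=\lim_{x_1\to+\infty}U(x_1,x')-ce_1
\]
exists almost everywhere and belongs to $L^2(\R^2)^3$. By \eqref{eq:euler}, $U_1+p$ is constant on each segment. Hence
\begin{equation}\label{eq:v1}
v_1=p_b-c\quad\mbox{on }S,\qquad v_1=0\quad\mbox{outside }S,
\end{equation}
where the {\em base pressure} $p_b(x')$ is the limit of $p$ at the point where the line leaves $K$ for the last time.

\begin{corollary}\label{cor:unique}
If Assumption \ref{ass:geom} holds, then
\begin{equation}\label{eq:energy}
\frac12\int_\Gamma|a|^2\,\rd\sigma+\frac12\int_{\R^2}|v|^2\,\rd x'=-c\int_Sv_1\,\rd x' .
\end{equation}
In particular, for each $c$ the limit problem has at most one solution.
\end{corollary}
\begin{proof}
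With $u:=U-ce_1$ we have
\[
\tfrac12|U|^2+pU_1=\tfrac12c^2+\tfrac12|u|^2+pu_1+c(u_1+p).
\]
Here $u_1+p$ equals $0$ upstream of $K$ and $v_1$ downstream of $K$. In Proposition \ref{prop:flux} take $\theta=g(x_1)\zeta(x'/R)$, where $g(t):=\min(1,(T+1-|t|)_+)$, $\zeta\in C_0^\infty(\R^2)$ equals one near the origin, and $T$, $R$ are large. The constant $\frac12c^2$ contributes nothing. By \eqref{eq:decay} and \eqref{eq:max} we may let $R\to\infty$, and the term containing $\nabla\zeta$ disappears. As $T\to\infty$, on the cross-sections where $g'\ne0$, the pressure tends to zero in $L^2(\R^2)$, while $u$ tends in $L^2(\R^2)$ to $0$ upstream and to $v$ downstream. This gives \eqref{eq:energy}.

The difference of two solutions has $c=0$, so $a=0$. Then $p=0$, by Corollary \ref{cor:pressure} and since $p$ is harmonic and decays. Thus $U$ is constant on each segment, and it is zero at the upstream end.
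\end{proof}

\section{The vanishing viscosity limit}\label{sec:conv}

We return to \eqref{eq:oseen}, with $0<\nu\le r_0$. Assumption \ref{ass:geom} is not needed until \S\ref{sec:main}. Integration by parts gives
\begin{equation}\label{eq:viscweak}
\int_\Omega\big(U^\nu\cdot(\partial_1\Phi+\nu\Delta\Phi)+p^\nu\dive\Phi\big)\,\rd x=\int_\Gamma(\tau^\nu-p^\nu n)\cdot\Phi\,\rd s,\qquad\Phi\in C_0^\infty(\R^3)^3,
\end{equation}
and the local energy identity
\begin{equation}\label{eq:viscenergy}
\nu\int_\Omega\theta|\nabla U^\nu|^2\,\rd x=\int_\Omega\Big(\tfrac12|U^\nu|^2(\partial_1\theta+\nu\Delta\theta)+p^\nu U^\nu\cdot\nabla\theta\Big)\,\rd x,\qquad\theta\in C_0^\infty(\R^3).
\end{equation}
Further, if $\Phi\in H^1(\Omega)^3$ is solenoidal, has bounded support, and has tangential trace $\varphi$, then
\begin{equation}\label{eq:green}
\int_\Gamma\tau^\nu\cdot\varphi\,\rd s=-\int_\Omega\big(\partial_1U^\nu\cdot\Phi+\nu\nabla U^\nu:\nabla\Phi\big)\,\rd x .
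\end{equation}
We fix a smooth function $\eta:[0,\infty)\to[0,1]$ that equals one near $0$ and vanishes on $[r_0/2,\infty)$. Norms without a subscript are $L^2$ norms on $\Omega$.

\subsection{Uniform bounds}

\begin{lemma}\label{lem:drag}
$D^\nu=\nu\|\nabla U^\nu\|^2\le C$.
\end{lemma}
\begin{proof}
The equality is classical (see \S\ref{sec:pot}). Choose a solenoidal field $V=(V_1,V')\in C_0^\infty(\R^3)^3$ that equals $e_1$ on a ball about the origin containing $K$, and set
\[
\Phi(x)=(\Phi_1,\Phi')(x):=\big(V_1(\nu x_1,x'),\ \nu V'(\nu x_1,x')\big).
\]
Then $\Phi$ is solenoidal, $\Phi=e_1$ on $K$, $\|\nabla\Phi\|\le C\nu^{-1/2}$ and $\|\Phi'\|\le C\nu^{1/2}$. Since $\partial_1\Phi_1=-\nabla'\cdot\Phi'$, two integrations by parts give $\int\partial_1U_1^\nu\,\Phi_1\,\rd x=-\int\nabla'U_1^\nu\cdot\Phi'\,\rd x$. Hence, by \eqref{eq:viscweak},
\[
D^\nu=-\int_\Omega\big(\partial_1U^\nu\cdot\Phi+\nu\nabla U^\nu:\nabla\Phi\big)\,\rd x\le\|\nabla U^\nu\|\big(2\|\Phi'\|+\nu\|\nabla\Phi\|\big)\le C(D^\nu)^{1/2}.\qedhere
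\]
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence $\nu\to0$ has a subsequence along which $\tau^\nu$ converges in $H^{-1/2}(\Gamma)$, $p^\nu$ converges in $\Lloc(\R^3)$, and $U^\nu$ converges weakly in $\Lloc(\R^3)$. Outside $\cW$, $U^\nu$ and $p^\nu$ converge locally uniformly with all derivatives. The limits satisfy the conditions at infinity in Definition \ref{def:limit}, with $c=1$.
\end{lemma}
\begin{proof}
Let $\varphi\in H^{1/2}(\Gamma)^3$ be tangential, and put $N:=\|\varphi\|_{L^2(\Gamma)}+\nu^{1/2}\|\varphi\|_{H^{1/2}(\Gamma)}$. By the trace theorem there is $A\in H^2(\Omega)^3$, of norm at most $C\|\varphi\|_{H^{1/2}(\Gamma)}$, with $A=0$ and $\partial_nA=\varphi\times n$ on $\Gamma$. Integrating along normals,
\[
\|\nabla A\|_{L^2(\Omega_\nu)}\le C\nu^{1/2}N,\qquad\|A\|_{L^2(\Omega_\nu)}\le C\nu^{3/2}N .
\]
So $\Phi:=\curl(\eta(\delta/\nu)A)$, which has trace $\varphi$, satisfies $\|\Phi\|+\nu\|\nabla\Phi\|\le C\nu^{1/2}N$. By \eqref{eq:green} and Lemma \ref{lem:drag}, $|\int_\Gamma\tau^\nu\cdot\varphi\,\rd s|\le CN$. By the Hahn--Banach theorem, $\tau^\nu$ is therefore the sum of a term bounded in $L^2(\Gamma)$ and a term that is $O(\nu^{1/2})$ in $H^{-1/2}(\Gamma)$. This proves the claim for $\tau^\nu$.

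With $\Phi=\nabla\psi$, \eqref{eq:viscweak} becomes
\begin{equation}\label{eq:viscneumann}
\int_\Omega p^\nu\Delta\psi\,\rd x=\int_\Gamma\big(\tau^\nu\cdot\nabla\psi-p^\nu\partial_n\psi\big)\,\rd s ,
\end{equation}
and this extends to decaying $\psi$ in the same way as \eqref{eq:neumann}. Given $g\in C_0^\infty(\Omega)$ supported in a fixed ball, let $\psi$ be the decaying solution of $\Delta\psi=g$, $\partial_n\psi=0$. Elliptic regularity gives $\|\nabla\psi\|_{H^{1/2}(\Gamma)}\le C\|g\|$. Thus $p^\nu$ is the image of $\tau^\nu$ under a continuous linear map $H^{-1/2}(\Gamma)\to\Lloc(\R^3)$ that does not depend on $\nu$. This proves the claim for $p^\nu$.

Given a smooth field $\Phi$ on $\Gamma$, take $\psi=\delta\,\eta(\delta)\,\Phi\cdot n$ in \eqref{eq:viscneumann}. This bounds $\int_\Gamma p^\nu\,\Phi\cdot n\,\rd s$, and shows that $f^\nu:=(p^\nu n-\tau^\nu)\,\rd s$ satisfies $|\langle f^\nu,\Phi\rangle|\le C\|\Phi\|_{C^2(\Gamma)}$. By \eqref{eq:rep} and the kernel bounds following it, $U^\nu$, $p^\nu$ and all their derivatives are bounded on compact sets outside $\cW$, uniformly in $\nu$. In addition, $|p^\nu|\le C|x|^{-2}$ for large $|x|$, and $|U^\nu-e_1|\le C|x|^{-2}$ for large negative $x_1$. This gives the last two claims.

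Finally, let $T$ be so large that $K\subset\{|x|<T\}$. Choose non-negative $g\in C_0^\infty(\R)$ and $\zeta\in C_0^\infty(\R^2)$ such that
\begin{equation}\label{eq:theta}
g'\le0\mbox{ on }[-T,\infty),\qquad g'=-1\mbox{ on }[-T,T],\qquad\zeta(x')=1\mbox{ for }|x'|\le T,
\end{equation}
and use $\theta=g(x_1)\zeta(x')$ in \eqref{eq:viscenergy}. The left side and the term with $\nu\Delta\theta$ are bounded, by Lemma \ref{lem:drag} and Poincar\'e's inequality. The rest of the integrand is bounded outside the half-cylinder $\{x_1>-T,\ |x'|<T\}$, which contains $\cW$. Inside it, the rest of the integrand is
\[
g'\big(\tfrac12|U^\nu|^2+p^\nu U_1^\nu\big)\le-|g'|\big(\tfrac14|U^\nu|^2-|p^\nu|^2\big).
\]
So $U^\nu$ is bounded in $L^2(\{|x|<T\})$ for every $T$.
\end{proof}

\subsection{The limit of the wall stress}

The next lemma is the source both of the measure $\sigma$ and of the distinction between front and rear.

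\begin{lemma}\label{lem:stress}
Suppose that, along a sequence $\nu\to0$, $\tau^\nu\to\tau$ in $H^{-1/2}(\Gamma)$ and the measures $\nu|\nabla U^\nu|^2\rd x$ converge vaguely to $\cD$. Then $\tau=ma$ for a tangential field $a\in L^2(\Gamma,\sigma)^3$, and $\frac12|a|^2\sigma\le\cD$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a smooth tangential field and $\beta$ a smooth positive function on $\Gamma$. In \eqref{eq:green} take
\[
\Phi:=\curl\Big(\eta(\delta)\,\frac\nu\beta\big(1-\re^{-\beta\delta/\nu}\big)\,\varphi\times n\Big),
\]
which has trace $\varphi$. With $\Phi_0:=\eta(\delta)\re^{-\beta\delta/\nu}\varphi$, differentiation shows that
\[
\Phi=\Phi_0+O(\nu),\qquad\nu\,\partial_j\Phi=-\beta n_j\Phi_0+O(\nu),\quad j=1,2,3,
\]
uniformly in $\Omega_{r_0}$. As $\|\nabla U^\nu\|\le C\nu^{-1/2}$, the remainders contribute $O(\nu^{1/2})$ to \eqref{eq:green}.

Write $\partial_1=n_1\partial_n+X\cdot\nabla$, where $X:=e_1-n_1n$. Since $X\cdot\nabla\delta=0$, we have $|\Phi_0|+|X\cdot\nabla\Phi_0|\le C\re^{-c_1\delta/\nu}$ for some $c_1>0$. Integrating by parts and using Hardy's inequality,
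\[
\Big|\int_\Omega(X\cdot\nabla U^\nu)\cdot\Phi_0\,\rd x\Big|\le C\|U^\nu/\delta\|_{L^2(\Omega_{r_0})}\|\delta\re^{-c_1\delta/\nu}\|_{L^2(\Omega_{r_0})}\le C\nu .
\]
Therefore
\[
\int_\Gamma\tau^\nu\cdot\varphi\,\rd s=\int_\Omega(\beta-n_1)\,\partial_nU^\nu\cdot\Phi_0\,\rd x+O(\nu^{1/2}).
\]
Outside any fixed neighbourhood of $\supp\varphi\subset\Gamma$ the field $\Phi_0$ is exponentially small. So the Cauchy--Schwarz inequality gives, in the limit,
\[
|\langle\tau,\varphi\rangle|^2\le\cD(\supp\varphi)\int_\Gamma\frac{(\beta-n_1)^2}{2\beta}|\varphi|^2\,\rd s .
\]
Take $\beta=(n_1^2+t^2)^{1/2}$ and let $t\to0$. The quotient converges boundedly to $2m$, whence
\[
|\langle\tau,\varphi\rangle|^2\le2\,\cD(\supp\varphi)\int_\Gamma|\varphi|^2\,\rd\sigma .
\]
By the Riesz representation theorem $\tau=ma$, with $a$ tangential and $\int_O|a|^2\,\rd\sigma\le2\cD(O)$ for every relatively open $O\subset\Gamma$. The inequality between the measures follows by outer regularity.
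\end{proof}

\subsection{Convergence of the flow and of the drag}\label{sec:main}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:geom} holds, as it does in each of the cases of Proposition \ref{prop:geom}. Then the limit problem with stream speed $c=1$ has exactly one solution $(U,p,a)$. As $\nu\to0$:
\begin{enumerate}
\item[(i)] $U^\nu\to U$ and $p^\nu\to p$ strongly in $\Lloc(\R^3)$, and locally uniformly with all derivatives outside $\cW$;
\item[(ii)] $\tau^\nu\to ma$ in $H^{-1/2}(\Gamma)$;
\item[(iii)] $\nu|\nabla U^\nu|^2\rd x\to\frac12|a|^2\sigma$ vaguely on $\R^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a sequence $\nu\to0$, pass to a subsequence as in Lemma \ref{lem:compact}, with limits $\tau$, $p$ and $U$. We may also assume that, vaguely,
\[
\nu|\nabla U^\nu|^2\rd x\to\cD,\qquad|U^\nu-U|^2\rd x\to\lambda,
\]
where $\lambda$ is a positive measure supported in $\cW$. By Lemma \ref{lem:stress}, $\tau=ma$ with $a\in L^2(\Gamma,\sigma)^3$. Passing to the limit in \eqref{eq:viscweak} shows that $(U,p,a)$ solves the limit problem, and by Corollary \ref{cor:unique} it is the only solution.

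Since $p^\nu$ converges strongly and $U^\nu$ weakly, the limit of \eqref{eq:viscenergy} is $\int\theta\,\rd\cD=\mu(\theta)+\frac12\int\partial_1\theta\,\rd\lambda$. By Proposition \ref{prop:flux}, this says that
\[
\int\theta\,\rd\big(\cD-\tfrac12|a|^2\sigma\big)=\frac12\int\partial_1\theta\,\rd\lambda .
\]
Take $\theta=g(x_1)\zeta(x')$ as in \eqref{eq:theta}. The left side is non-negative by Lemma \ref{lem:stress}, and the right side is non-positive because $\partial_1\theta\le0$ on $\cW$. So both are zero. On the ball $\{|x|<T\}$ we have $\theta>0$ and $\partial_1\theta=-1$, and $T$ is arbitrarily large. Hence $\lambda=0$ and $\cD=\frac12|a|^2\sigma$. The limits do not depend on the subsequence, so the whole family converges.
\end{proof}

\begin{corollary}\label{cor:drag}
Under the hypothesis of Theorem \ref{thm:main}, the force $F^\nu$ converges as $\nu\to0$. The limit $D^0$ of the drag satisfies
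\begin{equation}\label{eq:D0}
D^0=\int_S(1-p_b)\,\rd x'=\frac12\int_\Gamma|a|^2\,\rd\sigma+\frac12\int_{\R^2}|v|^2\,\rd x',
\end{equation}
and $0<D^0<2|S|$.
\end{corollary}
\begin{proof}
Let $b\in\R^3$ and let $\theta\in C_0^\infty(\R^3)$ equal one near $K$. By \eqref{eq:viscweak} with $\Phi=\theta b$,
\[
F^\nu\cdot b\to\int_\Omega\big(U\cdot b\,\partial_1\theta+p\,b\cdot\nabla\theta\big)\,\rd x .
\]
Take $b=e_1$, and take $\theta$ to be a product of cut-offs in $x_1$ and in $x'$. As $U_1+p$ equals $1$ upstream of $K$ and $1+v_1$ downstream, we obtain $D^0=-\int_Sv_1\,\rd x'$. Now \eqref{eq:D0} follows from \eqref{eq:v1} and \eqref{eq:energy}.

If $a$ were zero, then $p=0$ by Corollary \ref{cor:pressure}. So $U$ would equal $e_1$ on almost every line until the line first meets $K$, contradicting Lemma \ref{lem:bv}. Hence $a\ne0$, and \eqref{eq:D0} gives
\[
D^0>\frac12\int_Sv_1^2\,\rd x'\ge\frac{(D^0)^2}{2|S|},
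\]
which proves both bounds.
\end{proof}

\begin{remark}[Comparison with the classical theory]
Outside the wake, $U=e_1-\nabla\int_{-\infty}^{x_1}p\,\rd t$ is a potential flow, and Lemma \ref{lem:bv} gives the boundary conditions proposed in \cite{Oseen}. Those conditions alone do not say what may happen on $\Gamma_0$. Definition \ref{def:limit} adds that the slip has finite energy flux, $a\in L^2(\Gamma,\sigma)^3$, and that no tangential force is concentrated on $\Gamma_0$. Theorem \ref{thm:main} shows that viscosity imposes these two requirements and that they determine the flow. By \eqref{eq:D0} and Theorem \ref{thm:main}(iii), the work of the drag is dissipated partly in the boundary layer on the front and partly at distances that tend to infinity as $\nu\to0$.
\end{remark}

\begin{remark}[The role of Assumption \ref{ass:geom}]
Lemmas \ref{lem:drag}--\ref{lem:stress} and \S\ref{sec:limit} do not use the assumption. So for every smooth obstacle, in every orientation, the limit problem has a solution and the drag is bounded above as $\nu\to0$. It is also bounded away from zero, since every subsequential limit has $a\neq0$ and $\cD\ge\frac12|a|^2\sigma$. We have not proved uniqueness or convergence for smooth obstacles that violate the assumption, and we have not treated obstacles with edges.
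\end{remark}

\appendix
\section{Appendix}

\subsection{The Oseen potential}\label{sec:pot}

We use the following classical facts, for which see \cite[Chapter VII]{Galdi}. For each $\nu>0$ the exterior Oseen problem has a unique solution with $\nabla U^\nu\in L^2(\Omega)$. It is smooth up to $\Gamma$ and satisfies the energy equality $D^\nu=\nu\|\nabla U^\nu\|^2_{L^2(\Omega)}$. It is the potential of the force $f^\nu=(p^\nu n-\tau^\nu)\,\rd s$ supported on $\Gamma$:
\begin{equation}\label{eq:rep}
U^\nu=e_1+E_\nu*f^\nu,\qquad p^\nu=\frac{x}{4\pi|x|^3}*f^\nu .
\end{equation}
Here $E_\nu=(I\Delta-\nabla\otimes\nabla)\Psi_\nu$ is Oseen's tensor, where
\[
\nabla\Psi_\nu=\frac{1-\re^{-\rho/(2\nu)}}{4\pi\rho}\,\nabla\rho,\qquad\rho:=|x|-x_1 .
\]
For each $k\ge0$, the function $\rho^k\partial_\rho^k(1-\re^{-\rho/(2\nu)})$ is bounded independently of $\nu$. Hence $E_\nu$ and its derivatives are bounded, uniformly in $\nu$, on compact sets disjoint from the half-line $[0,\infty)e_1$, and $|\nabla^kE_\nu(x)|\le C_k|x|^{-2-k}$ for $x_1\le0$.

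\subsection{Harmonic functions}

Let $\varphi$ be a smooth tangential field, and let $q$ be harmonic in $\Omega$ and vanish at infinity, with $\partial_nq=\dive_\Gamma\varphi$. Then
\begin{equation}\label{eq:area}
\int_{\Omega_{r_0}}\delta|\nabla q|^2\,\rd x\le C\|q\|_{L^2(\Gamma)}^2\le C\|\varphi\|_{L^2(\Gamma)}^2 .
\end{equation}
For the first inequality, let $h$ be harmonic in $\Omega$, with $h=0$ on $\Gamma$ and $h\to1$ at infinity. Green's formula gives $2\int_\Omega h|\nabla q|^2\,\rd x=\int_\Gamma q^2\partial_nh\,\rd s$, and $\delta\le Ch$ on $\Omega_{r_0}$ by Hopf's lemma. The second holds because the exterior Dirichlet-to-Neumann map is an invertible elliptic pseudodifferential operator of order one, and so is an isomorphism $L^2(\Gamma)\to H^{-1}(\Gamma)$ (see, e.g., \cite[Chapters 7 and 9]{Taylor}).

Next, let $B$ be a ball centred on $\Gamma$ with sufficiently small radius $R$. If $\psi$ is harmonic in $2B\cap\Omega$ and $\partial_n\psi=0$ on $2B\cap\Gamma$, then
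\begin{equation}\label{eq:local}
\sup_{B\cap\Gamma}|\nabla\psi|^2\le CR^{-3}\int_{2B\cap\Omega}|\nabla\psi|^2\,\rd x .
\end{equation}
This is boundary regularity for the Neumann problem, applied after rescaling $B$ to unit size and subtracting the mean of $\psi$.

We also use the following consequence of Dahlberg's area integral estimate.

\begin{theorem}[\cite{Dahlberg}]\label{thm:dahlberg}
Let $h$ be harmonic in a bounded Lipschitz domain $Q$, and suppose that $\int_Q\dist(x,\partial Q)|\nabla h|^2\,\rd x<\infty$. Then the non-tangential maximal function of $h$ belongs to $L^2(\partial Q)$, and $h$ has non-tangential limits almost everywhere on $\partial Q$.
\end{theorem}

\subsection{Apparent contours}\label{sec:geom}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
We check the sufficient conditions stated after Assumption \ref{ass:geom}. In part (a) it is enough to consider small $r$.

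The distance to a convex body is convex on each line, and the apparent contour of a smooth convex body is the boundary of its convex shadow. This settles the first case.

If $\Gamma$ is real-analytic, so is the signed distance near $\Gamma$. The sets $\Omega_r\cap\{\pm n_1>0\}$ are then bounded and subanalytic, so their intersections with lines have a uniformly bounded number of components. The set $\cC$ is compact, subanalytic and of measure zero. It is therefore a finite union of points and $C^1$ arcs, and these can be subdivided into finitely many graphs, over one of the two coordinate axes, of slope at most one. See \cite{DM} for these finiteness properties.

Now let $K$ be any smooth obstacle. Let $\delta$ denote the signed distance and $H:=\nabla^2\delta$. For $x\in\Gamma$ and a unit vector $e$, the direction of the stream, put $g_1:=n\cdot e$ and $g_2:=e\cdot He$. The derivative of $g_1$ with respect to $e$ is non-zero where $g_1=0$. By the parametric transversality theorem, for almost every $e$ the surface gradient $\nabla_\Gamma g_1=He$ does not vanish on $\Gamma_0=\{g_1=0\}$. Then $\Gamma_0$ is a finite union of smooth closed curves, tangent to $e$ exactly where $g_2=0$.

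At a point where $g_1=g_2=0$ and $He\ne0$, the vectors $e$, $n$ and $He$ are mutually orthogonal. Varying $e$ in the directions $n$ and $He$ shows that $(g_1,g_2)$ is a submersion there. By parametric transversality again, for almost every $e$ the map $x\mapsto(g_1,g_2)$ is a local diffeomorphism at each of its zeros. There are then only finitely many zeros. At each of them $\partial_eg_1=g_2=0$, so that $\partial_e^3\delta=\partial_eg_2\ne0$.

For such $e$, finitely many balls cover $\Gamma$, on each of which one of $\partial_e\delta$, $\partial_e^2\delta$, $\partial_e^3\delta$ does not vanish. In each ball $\delta$ has at most three intervals of monotonicity on a line, which gives (a). For (b), cut $\Gamma_0$ into finitely many short arcs with no zero of $g_2$ in their interiors. In the interior of such an arc, the velocity of the projected curve is non-zero and orthogonal to $n$, which is nearly constant. So the projection of the arc is a Lipschitz graph.
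\end{proof}

\end{document}
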